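\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}

\begin{document}

\title{Multiplicity-free Hamiltonian spaces need not have\\ the homotopy type of a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct compact six-dimensional multiplicity-free Hamiltonian $U(2)$-spaces, on which a circle subgroup has isolated fixed points, that are not homotopy equivalent to any compact K\"ahler manifold. There are infinitely many for each second Betti number $b_2\ge5$. We also determine exactly which of Woodward's generalized Hirzebruch spaces have a compatible K\"ahler structure when no invariance is required.
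\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In 1995 Woodward \cite{W1}, building on an example of Tolman \cite{T}, found multiplicity-free Hamiltonian $U(2)$-spaces $H_n$, $n\ge2$, on which no compatible K\"ahler structure is invariant under the maximal torus $T$. Here multiplicity-free means that every reduced space is a point, and a compatible K\"ahler structure is an integrable complex structure $J$ for which $\om(\cdot,J\cdot)$ is a Riemannian metric. He left open whether $H_n$ has a compatible K\"ahler structure that is not invariant.

The invariant problem is now well understood \cite{W2,CPV,GVW}. Less is known without invariance. Goertsches, Konstantis and Zoller showed that $H_2$ is diffeomorphic to a $\PP^1$-bundle over $\PP^2$. They also gave further Hamiltonian non-K\"ahler actions, all on manifolds that do carry K\"ahler structures \cite{GKZ1,GKZ2}. Lindsay and Panov \cite{LP} proved that part of Tolman's family of symplectic forms has no compatible K\"ahler structure at all, and conjectured that the forms with small fibres have one. Hamiltonian circle actions on manifolds with no K\"ahler structure were given by Lerman \cite{Le} and Lin \cite{Li}, but their fixed point sets are not finite.

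The first purpose of this note is to show that the K\"ahler property can fail for purely topological reasons. \emph{For each $r\ge5$ there are infinitely many homotopy types of compact multiplicity-free $U(2)$-spaces of dimension six, with $b_2=r$, whose integral cohomology ring is not that of any compact K\"ahler manifold} (Theorem \ref{main}). These spaces are simply connected and satisfy the hard Lefschetz theorem and the Hodge--Riemann relations. A circle subgroup acts on them with $2r+2$ fixed points. As far as we know, they are the first Hamiltonian spaces with finitely many fixed points whose underlying manifolds have no K\"ahler structure. The dimension cannot be lowered, since compact Hamiltonian circle spaces of dimension four are K\"ahler \cite{Ka}.

The second purpose is to answer Woodward's question completely. The moment polytope of $H_n$ is a trapezoid with height $a$ and parallel sides $b$ and $b+na$. \emph{For $n\ge2$, the space $H_n$ has a compatible K\"ahler structure if and only if $b>a$, and in that case it has an $SU(2)$-invariant one} (Theorem \ref{hirz}). Non-existence for $n=2$ is the theorem of \cite{LP}. Existence proves their conjecture, with the sharp threshold, for Woodward's model of Tolman's manifold.

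Mori theory was used as an obstruction to K\"ahler structures by Corti and Smith \cite{CS} and in \cite{LP}. The idea of locating exceptional divisors by the rank of the Hessian of the cubic form is taken from \cite{CT,BCT}. What makes it effective here is that our cubic forms are sums of $r+1$ cubes in $r$ variables, so that every possible blow-down can be listed.

\section{Multiplicity-free spaces from polygons}

We normalize moment maps so that the sphere over an edge of lattice length $L$ has area $L$, and so that the weights at a fixed point are the directions in which the moment map increases. Let $G=SU(2)$, and let $S=\{\operatorname{diag}(t,t^{-1})\}\subset G$. On the positive Weyl chamber $\{\lambda_1\ge\lambda_2\}$ of $U(2)$ we use the coordinates $(p,q)=(\lambda_1,-\lambda_2)$. The wall is then the zero set of $\ell=p+q$.

\subsection{Construction by gluing}

\begin{defn}
A \emph{corner polygon} is a Delzant polygon $\Delta\subset\R^2_{\ge0}$ that coincides with the quadrant near the origin.
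\end{defn}

Let $Y_\Delta$ be the symplectic toric four-manifold of $\Delta$, and $o$ the fixed point over the origin. Let $S$ act on $Y_\Delta$ with moment map $\ell$. For small $\delta$, we identify $\{\ell<\delta\}$, torus-equivariantly, with a ball $B\subset\C^2$. On $B$ the group $S$ acts by scalars.

If $Y$ is a Hamiltonian $S$-space with positive moment map, then $G\times_SY$ has a unique Hamiltonian $G$-structure with symplectic cross-section $Y$ \cite{GS}. This construction is natural for isomorphisms of $Y$. For the left action on $T^*G$, the cross-section is $G\times\R_{>0}$, the symplectization of the standard contact sphere $S^3$. Taking the first row of a matrix and rescaling identifies it with $\C^2\setminus0$. Under this identification $S$ acts by scalars, and right translation by diagonal matrices acts by $(tz_1,t^{-1}z_2)$. So $G\times_S(B\setminus0)$ is an open disc bundle $U\subset T^*G$ with its zero section removed, and we can define
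\[
M_\Delta=\bigl(G\times_S(Y_\Delta\setminus o)\bigr)\cup U .
\]

This is a compact Hamiltonian $G$-space of dimension six. The circle action on $Y_\Delta$ with moment map $p-q$ and the right translations on $U$ fit together to give a circle action commuting with $G$. The element $(-1,-1)\in G\times S^1$ acts trivially, so $U(2)$ acts on $M_\Delta$. The principal isotropy group is trivial, the moment polytope is $\Delta$, and the action is multiplicity-free. By Delzant's uniqueness theorem \cite{D} (see also \cite{Kn}), these three properties determine $M_\Delta$. In particular, Woodward's \emph{generalized Hirzebruch space} $H_n=H_n(a,b)$ is $M_\Delta$ for the trapezoid with vertices
\[
(0,0),\quad (b,0),\quad (b+na,a),\quad (0,a),\qquad\text{where } a,\ b,\ b+na>0 .
\]

As a $G$-space, $M_\Delta$ depends only on the circle action on $Y_\Delta$. (Compare Chiang's classification of complexity one $SU(2)$-spaces \cite{Ch}.)

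\begin{lemma}\label{forget}
If $Y_\Delta$ and $Y_{\Delta'}$ are $S$-equivariantly symplectomorphic, then $M_\Delta$ and $M_{\Delta'}$ are $G$-equivariantly symplectomorphic.
\end{lemma}

\begin{proof}
Let $\psi:Y_\Delta\to Y_{\Delta'}$ be such a map. It preserves $\ell$, because both moment maps have minimum $0$. So it restricts to a symplectomorphism of $B$ that preserves $|z|$. The maps $z\mapsto\psi(tz)/t$ join $\psi|_B$ to $d\psi(0)$, which is unitary and so can be joined to the identity by unitary maps. Hence $\psi|_B$ is the time-one map of a symplectic isotopy of $B$ that preserves $\ell$. This isotopy is generated by $S$-invariant Hamiltonians $h_t$.

Let $\chi$ be a cut-off function equal to $1$ near $0$ and to $0$ near $\delta$. Let $\phi$ be the time-one map of $\chi(\ell)h_t$ on $Y_\Delta$. Then $\psi\circ\phi^{-1}$ is an $S$-equivariant symplectomorphism equal to the identity near $o$. The map it induces on $G\times_S(Y_\Delta\setminus o)$ extends by the identity over the zero section of $U$.
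\end{proof}

\subsection{Cohomology computations}

\begin{defn}
A \emph{string} is a sequence $k=(k_0,\dots,k_{r+1})$ of non-zero integers, $r\ge2$, such that $k_{r+1}=-1$ and $k_i$ divides $k_{i-1}+k_{i+1}$ for $1\le i\le r$. Put $P_i=k_{i-1}k_i$ for $1\le i\le r+1$. Let $\eps_i$ be the standard basis of $\R^{r+1}$ and $x_i$ the coordinates. Define
\[
V(k)=\Bigl\{\sum_i \frac{x_i}{P_i}=0\Bigr\}\subset\R^{r+1},\qquad
u\cdot u'\cdot u''=-\sum_i\frac{x_i(u)\,x_i(u')\,x_i(u'')}{P_i}.
\]
Let $\Lambda(k)\subset V(k)$ be the lattice with basis
\[
D_i=k_{i-1}\eps_i-k_{i+1}\eps_{i+1},\qquad 1\le i\le r .
\]
\end{defn}

Consecutive terms of a string are coprime, since $\gcd(k_{i-1},k_i)=\gcd(k_i,k_{i+1})$.

Let $v_0=0,v_1,\dots,v_{r+1}$ be the vertices of a corner polygon $\Delta$, in counterclockwise order. Let $e_i$ be the primitive vector along the edge leaving $v_i$, so that $e_0=(1,0)$ and $e_{r+1}=(0,-1)$. Put $k_i=\ell(e_i)$. We assume from now on that $r\ge2$ and that no $k_i$ vanishes. Since $e_{i-1}+e_{i+1}\in\Z e_i$, the sequence $k$ is a string. For $i\ge1$ we also write $v_i$ for the corresponding point of $Y_\Delta\setminus o\subset M_\Delta$. Its orbit $Gv_i$ is a symplectic sphere.

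\begin{lemma}\label{cohom}
The circle $S$ has $2r+2$ fixed points on $M_\Delta$. The manifold $M_\Delta$ is simply connected and has no odd cohomology. The functions $x_i(u)=\int_{Gv_i}u$ define an isomorphism $H^2(M_\Delta;\Z)\cong\Lambda(k)$ that preserves triple products. Moreover
\[
x_i(\om)=\ell(v_i),\qquad x_i(c_1)=2+k_{i-1}-k_i .
\]
\end{lemma}

\begin{proof}
The group $G$ acts freely on the zero section of $U$. So the fixed points of $S$ are the points $v_i$, $1\le i\le r+1$, and their images $wv_i$ under the non-trivial Weyl element. The weights at $v_i$ are $-2$, $-k_{i-1}$ and $k_i$, and those at $wv_i$ are their negatives. The moment map of $S$ is therefore a Morse function with only even indices. This gives the first two assertions.

For $1\le j\le r$, let $\Sigma_j\subset M_\Delta$ be the $G$-saturation of the sphere in $Y_\Delta$ over the edge $v_jv_{j+1}$. It is a compact symplectic submanifold of dimension four. The complement of $\Sigma=\bigcup\Sigma_j$ is a fibrewise star-shaped neighborhood of the zero section in $T^*G$, so it retracts onto $S^3$. Hence
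\[
H^2(M_\Delta;\Z)\cong H^2(M_\Delta,M_\Delta\setminus\Sigma;\Z)\cong H_4(\Sigma;\Z),
\]
and the classes dual to the $\Sigma_j$ form a basis.

A $G$-equivariant line bundle with weight $m$ at $v_i$ has degree $-m$ on $Gv_i$. This gives the formula for $c_1$. The normal weights of $\Sigma_j$ at $v_j$ and $v_{j+1}$ are $-k_{j-1}$ and $k_{j+1}$, and $\Sigma_j$ misses the other orbits $Gv_i$. So its class is mapped to $D_j$. The moment map sends $Gv_i$ isomorphically onto a coadjoint orbit of area $\ell(v_i)$.

Finally, every integral class $u$ is the Chern class of a $G$-equivariant line bundle, with weights $-x_i(u)$ at $v_i$ and $x_i(u)$ at $wv_i$. In the localization formula for $\int u^3$, each of these two points contributes $-x_i(u)^3/2P_i$.
\end{proof}

Exactly one $P_i$ is negative, namely the one at the maximum of $\ell$. So the form $\om\cdot u\cdot u'$ is the restriction of a form of signature $(1,r)$ to a hyperplane containing the positive vector $\om$. It therefore has signature $(1,r-1)$. Thus $M_\Delta$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations, with all classes regarded as of type $(j,j)$.

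\section{Non-existence of a K\"ahler structure}

\subsection{Extremal contractions}

We use the following combination of published results.

\begin{thm}[Miyaoka, Mori]\label{mori}
Let $X$ be a smooth complex projective threefold with $b_1=b_3=h^{2,0}=0$. Then $K_X$ is not nef, and there is a morphism $\pi:X\to Z$ with connected fibres onto a normal projective variety with the following properties. The homology classes of the contracted curves span a single ray, and $\pi^*\Pic Z$ is the annihilator of this ray in $\Pic X=H^2(X;\Z)$. One of the following holds:
\begin{itemize}
\item[(F)] $\dim Z\le2$. If $\dim Z=2$, then $Z$ is smooth and $\pi$ is a conic bundle.
\item[(P)] $\pi$ is birational and contracts an irreducible divisor $E$ to a point.
\item[(C)] $Z$ is smooth and $\pi$ is the blow-up of a smooth connected curve $\Gamma$, with exceptional divisor $E$.
\end{itemize}
\end{thm}

Indeed, the hypotheses give $\chi(\cO_X)=1$. If $K_X$ were nef, Miyaoka's inequality \cite{Mi} would give $24\chi(\cO_X)=-K_X\cdot c_2\le0$. The rest is Mori's theorem \cite[Chapter 3]{Mo}.

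In case (P), $E\cdot\pi^*u=0$ for every $u\in\Pic Z$. In case (C), $Z$ again has $b_1=b_3=h^{2,0}=0$. If $f$ is a fibre of $E\to\Gamma$, then $\pi^*H^2(Z;\Z)$ is the annihilator of $f$, and
\begin{equation}\label{blowup}
E\cdot f=-1,\qquad E\cdot\pi^*u\cdot\pi^*u'=0,\qquad E^2\cdot\pi^*u=-u\cdot\Gamma .
\end{equation}

\subsection{The possible blow-downs}

Say that a compact K\"ahler threefold $X$ has \emph{type $k$} if $b_1=b_3=0$ and we are given an isomorphism $H^2(X;\Z)\cong\Lambda(k)$ preserving triple products. Nothing is assumed about the Chern classes or the K\"ahler cone.

\begin{propn}\label{step}
Let $X$ have type $k$, with $r\ge4$. Then $X$ is projective, and it is the blow-up of a smooth projective threefold $Z$ along a smooth curve $\Gamma$. There are indices $i<j$, a sign $\sigma=\pm1$ and a constant $c>0$ such that
\begin{equation}\label{gamma}
H^2(Z;\Z)=\Lambda(k)\cap\{x_j=\sigma x_i\},\qquad
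u\cdot\Gamma=c\,(P_i+\sigma P_j)\,x_i(u)\quad\text{for }u\in H^2(Z;\Z).
\end{equation}
Moreover one of the following holds:
\begin{itemize}
\item[(a)] $j\ge i+2$ and $|P_i+\sigma P_j|=1$.
\item[(b)] $j=i+1$, $\sigma=1$ and $|k_{i-1}+k_{i+1}|=|k_i|$.
\item[(c)] $j=i+1$, $\sigma=-1$ and $|k_{i-1}-k_{i+1}|\in\{1,2\}$.
\end{itemize}
\end{propn}

\begin{proof}
Suppose that $u\in H^2(X;\C)$ has $u^2=0$. Then the linear form $\sum_m x_m(u)^2x_m/P_m$ vanishes on $V(k)$, so $x_m(u)^2$ is independent of $m$. Thus the classes of square zero lie on finitely many complex lines, each spanned by a real class.

A class of type $(2,0)$ has square zero, and a non-zero one is never a multiple of a real class. So $h^{2,0}=0$, and $X$ is projective by Kodaira's theorem. Let $\pi:X\to Z$ be as in Theorem \ref{mori}, and let $W\subset V(k)$ be the hyperplane spanned by $\pi^*\Pic Z$.

In case (F) the cubic form vanishes on $W$, so it is the product of a linear and a quadratic form. Their common complex zeros are critical points of the cubic, that is, classes of square zero. They form a set of dimension at least $r-2\ge2$, which is a contradiction.

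In the other two cases, consider the quadratic form
\[
q_E(u)=E\cdot u\cdot u=-\sum_m x_m(E)\,x_m(u)^2/P_m .
\]
It vanishes on $W$, so its rank is at most two. In case (P) its rank is at most one. If all $r+1$ coordinates of $E$ were non-zero, the rank would be at least $r-1\ge3$. So some coordinate of $E$ vanishes. Since any $r$ of the $x_m$ are independent on $V(k)$, the rank then equals the number of non-zero coordinates of $E$. This number is at least two, because $E\ne0$ and $E\in V(k)$. Hence we are in case (C), and for some $i<j$ and $\lambda\neq0$,
\[
E=\lambda(P_i\eps_i-P_j\eps_j),\qquad q_E=\lambda(x_j^2-x_i^2).
\]
It follows that $W=\{x_j=\sigma x_i\}$ for some sign $\sigma$. As a linear form on $V(k)$, the class $f$ is $\mu(x_i-\sigma x_j)$ for some $\mu$. Now (\ref{blowup}) gives (\ref{gamma}) with $c=\lambda^2$, and also
\begin{equation}\label{unit}
\lambda\mu\,(P_i+\sigma P_j)=-1 .
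\end{equation}

It remains to use the integrality of $E$ and $f$. We have $E=\lambda\sum_{m=i}^{j-1}k_mD_m$.

Suppose that $j\ge i+2$. Then $\lambda\in\Z$, because $k_i$ and $k_{i+1}$ are coprime. The values of $f$ on $D_{j-1}$ and $D_j$ are $\pm\mu k_j$ and $\pm\mu k_{j-1}$. If $j=r+1$, only the first is defined, but then $k_j=-1$. In either case $\mu\in\Z$, and (\ref{unit}) gives (a).

Suppose that $j=i+1$. The class $E$ is primitive, so $E=\pm D_i$. By (\ref{unit}), $\mu=\pm1/g$ with $g=k_{i-1}+\sigma k_{i+1}$. At least one of $D_{i-1}$ and $D_{i+1}$ is defined, and $f$ takes the value $\pm\mu k_i$ on it. So $g$ divides $k_i$, which divides $k_{i-1}+k_{i+1}$. For $\sigma=1$ this gives (b). For $\sigma=-1$ it shows that $g$ divides $2k_{i-1}$ and is coprime to $k_{i-1}$, which gives (c).
\end{proof}

In the cases that we need to follow further, $Z$ again has the type of a string.

\begin{lemma}\label{sub}
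Let $k$ be a string with $r\ge3$.
\begin{enumerate}
\item Suppose that $k_i=k_{i-1}+k_{i+1}$, and let $k'$ be the string obtained by deleting $k_i$. Then omitting $x_{i+1}$ identifies $\Lambda(k)\cap\{x_{i+1}=x_i\}$ with $\Lambda(k')$.
\item Suppose that $k=(1,3,2,3,k_4,\dots)$, and let $k'=(-3,2,3,k_4,\dots)$. Then omitting $x_1$ identifies $\Lambda(k)\cap\{x_2=-x_1\}$ with $\Lambda(k')$.
\end{enumerate}
Both identifications preserve triple products.
\end{lemma}

\begin{proof}
In (1), the form $(x_{i+1}-x_i)/k_i$ takes the values $1,-1,1$ on $D_{i-1},D_i,D_{i+1}$, and vanishes on the other $D_m$. A basis of its kernel consists of those other $D_m$ together with
\begin{align*}
D_{i-1}+D_i&=k_{i-2}\eps_{i-1}-k_{i+1}(\eps_i+\eps_{i+1}),\\
D_i+D_{i+1}&=k_{i-1}(\eps_i+\eps_{i+1})-k_{i+2}\eps_{i+2}.
\end{align*}
(Omit the first if $i=1$ and the second if $i=r$.) This becomes the standard basis of $\Lambda(k')$. Triple products agree because $1/P_i+1/P_{i+1}=1/(k_{i-1}k_{i+1})$.

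In (2), the form $x_1+x_2$ takes the values $-1,3$ on $D_1,D_2$, and vanishes on the other $D_m$. A basis of its kernel is $3D_1+D_2=3\eps_1-3\eps_2-3\eps_3$ together with $D_3,\dots,D_r$. Again this becomes the standard basis of $\Lambda(k')$. On the kernel, $x_1^3/3+x_2^3/6=x_2^3/(-6)$.
\end{proof}

\subsection{Construction of the examples}

Let $N$ and $N'$ be integers congruent to $1$ modulo $3$, with
\begin{equation}\label{range}
7\le N\le N'\le2N .
\end{equation}
Let $\tau=(3,\ N',N'-3,\dots,N,\ -3,-1)$, and consider the three strings
\[
\bA=(1,3,2,\tau),\qquad \bB=(1,2,\tau),\qquad \bC=(-3,2,\tau).
\]
With $t=(N'-N)/3$, we have $r=t+5$ for $\bA$, and $r=t+4$ for $\bB$ and $\bC$.

\begin{propn}\label{noA}
No compact K\"ahler threefold has type $\bA$.
\end{propn}

\begin{proof}
The table lists the products $P_i$, the quotients $d_i=(k_{i-1}+k_{i+1})/k_i$ and the differences $g_i=|k_{i-1}-k_{i+1}|$. For each string, read the appropriate one of the first three rows, followed by one of the last two.

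\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
 & $P_i$ & $d_i$ & $g_i$\\ \hline
$\bA$ & $3,6$ & $1,3$ & $1,0$\\
$\bB$ & $2$ & $2$ & $2$\\
$\bC$ & $-6$ & $0$ & $6$\\ \hline
$t=0$ & $6,3N,-3N,3$ & $\frac{N+2}3,0,\frac{1-N}3$ & $N-2,6,N+1$\\
$t>0$ & $6,3N',N'(N'-3),\dots,$ & $\frac{N'+2}3,1,2,\dots,2,1,\frac{1-N}3$ & $N'-2,N'-6,6,\dots,6,$\\
 & \quad$(N+3)N,-3N,3$ & & \quad$N+6,N+1$
\end{tabular}
\end{center}

Case (a) of Proposition \ref{step} requires two of the $|P_i|$ to differ by one. The products $N'(N'-3),\dots,(N+3)N$ are congruent to one another modulo $3$, and are at least $10N$. The remaining $|P_i|$ are at most $6N$, and all are divisible by $3$ except for $P_1=2$ in $\bB$. So (a) can occur only for $\bB$, with $i=1$, $j=r+1$ and $\sigma=-1$. Case (b) requires $|d_i|=1$, and case (c) requires $g_i\in\{1,2\}$.

By Proposition \ref{step} and Lemma \ref{sub}, a K\"ahler threefold $X$ of type $\bA$, $\bB$ or $\bC$ is therefore a blow-up $\pi:X\to Z$ of one of four kinds.
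\begin{enumerate}
\item $t>0$, and the type of $Z$ is obtained by deleting $N$ or $N'$. The letter and the coordinate $x_1$ are unchanged, (\ref{range}) still holds, and $t$ drops by one.
\item $X$ has type $\bA$, with $i=1$, $j=2$, $\sigma=1$. Then $Z$ has type $\bB$. By (\ref{gamma}), the class of $\Gamma$ is a positive multiple of $x_1$.
\item $X$ has type $\bA$, with $i=1$, $j=2$, $\sigma=-1$. Then $Z$ has type $\bC$.
\item $X$ has type $\bB$, with $i=1$, $\sigma=-1$, and $j=2$ or $j=r+1$. Then $P_1+\sigma P_j$ is $-4$ or $-1$. By (\ref{gamma}), the class of $\Gamma$ is a negative multiple of $x_1$.
\end{enumerate}
We now prove three statements in turn, each by induction on $t$.

\emph{Type $\bC$ does not occur.} The only blow-down available is of the first kind, and it lowers $t$.

\emph{A threefold of type $\bB$ has a nef class with $x_1<0$.} For a blow-down of the first kind, pull back such a class from $Z$. For one of the fourth kind, take an ample class $u$ on $Z$. Then $\pi^*u$ is nef, and $u\cdot\Gamma>0$ gives $x_1(\pi^*u)<0$.

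\emph{Type $\bA$ does not occur.} The first kind is excluded by induction, and the third because type $\bC$ does not occur. For the second kind, $Z$ has a nef class with $x_1<0$. This class is negative on the curve $\Gamma$, which is impossible.
\end{proof}

\begin{thm}\label{main}
For every $r\ge5$ there are infinitely many corner polygons $\Delta$ with $r+2$ vertices such that the multiplicity-free $U(2)$-spaces $M_\Delta$ are pairwise not homotopy equivalent, and no compact K\"ahler manifold has integral cohomology ring isomorphic to $H^*(M_\Delta;\Z)$. Each of these spaces is simply connected and has $b_2=r$, and $S$ acts on it with $2r+2$ fixed points.
\end{thm}

\begin{proof}
Take $m\ge\max(2,r-5)$ and $m'=m+r-5$. Then $N=3m+1$ and $N'=3m'+1$ satisfy (\ref{range}). Consider the vectors
\[
(1,0),\ (2,1),\ (1,1),\ (1,2),\ (m',2m'+1),\ \dots,\ (m,2m+1),\ (-1,-2),\ (0,-1),
\]
where the first coordinate drops by one at each step from $m'$ to $m$. They turn once around the origin, and each cyclically consecutive pair has determinant $1$. Every complete fan in the plane is projective, so they are the edge directions of a corner polygon $\Delta$. Its string is $\bA$.

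Suppose that $X$ is a compact K\"ahler manifold with $H^*(X;\Z)\cong H^*(M_\Delta;\Z)$. Then $X$ is a threefold with $b_1=b_3=0$. After composing with the automorphism that acts by $(-1)^j$ on $H^{2j}$ if necessary, we may assume that the isomorphism preserves orientations. By Lemma \ref{cohom}, $X$ has type $\bA$. This contradicts Proposition \ref{noA}.

The proof of Proposition \ref{step} shows that there are only finitely many primitive classes $E$ for which $q_E$ has rank two. The largest value of $|E^3|$ among them is a homotopy invariant. One of these classes is $D_r$, and $D_r^3=(N^2-1)/3$. So the invariant tends to infinity with $m$.
\end{proof}

The simplest example has the string $(1,3,2,3,7,-3,-1)$ and twelve fixed points. For its moment polytope one may take the heptagon with vertices
\[
(0,0),\ (1,0),\ (3,1),\ (4,2),\ (5,4),\ (19,39),\ (0,1).
\]

\section{Which generalized Hirzebruch spaces are K\"ahler?}

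For $n\le1$, every $H_n(a,b)$ has a $U(2)$-invariant compatible K\"ahler structure. This is stated in \cite{W1}, where the case $n<0$ is credited to Knop. It follows from the criterion of \cite[Theorem 8.8]{W2}; see also \cite[Proposition 3.7]{GVW}. From now on we assume $n\ge2$, and we put $s=n+1\ge3$.

\subsection{Existence of an $SU(2)$-invariant K\"ahler structure}

\begin{propn}\label{exist}
If $b>a$, then $H_n(a,b)$ is $SU(2)$-equivariantly symplectomorphic to $H_{-n-2}(a,b+sa)$. In particular it has an $SU(2)$-invariant compatible K\"ahler structure.
\end{propn}

\begin{center}
\begin{tikzpicture}[scale=1]
\draw (0,0)--(2,0)--(4,1)--(0,1)--cycle;
\draw[ultra thick] (2,0)--(4,1);
\node[below] at (0,0) {$0$}; \node[below] at (2,0) {$b$};
\node[above] at (4,1) {$b+sa$}; \node[above] at (0,1) {$a$};
\draw (6,0)--(11,0)--(7,1)--(6,1)--cycle;
\draw[ultra thick] (11,0)--(7,1);
\node[below] at (6,0) {$0$}; \node[below] at (11,0) {$b+sa$};
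\node[above] at (7,1) {$b$}; \node[above] at (6,1) {$a$};
\end{tikzpicture}

Figure 1: The two trapezoids, with the values of $\ell$ at the vertices
\end{center}

\begin{proof}
The second trapezoid has vertices $(0,0)$, $(b+sa,0)$, $(b-a,a)$ and $(0,a)$. It is a corner polygon precisely because $b>a$. The two strings are $(1,s,-1,-1)$ and $(1,-s,-1,-1)$.

On each of the two toric manifolds, $S$ has four fixed points, at which $\ell$ takes the values $0$, $a$, $b$ and $b+sa$. On each there is exactly one sphere with non-trivial finite stabilizer. This stabilizer is $\Z/s$, and the sphere joins the fixed points at levels $b$ and $b+sa$ (the thick edges in Figure 1).

By Karshon's uniqueness theorem \cite[Theorem 4.1]{Ka}, a compact four-dimensional Hamiltonian circle space with isolated fixed points is determined up to equivariant symplectomorphism by these data. Now apply Lemma \ref{forget}, and note that $-n-2\le1$.
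\end{proof}

\subsection{Non-existence of a compatible K\"ahler structure}

The argument follows the plan of Lindsay and Panov \cite{LP}. For even $n$, the identification with a projective bundle below is also covered by their results.

\begin{propn}\label{nonexist}
If $H_n(a,b)$ has a compatible K\"ahler structure, then $b>a$.
\end{propn}

\begin{proof}
By Lemma \ref{cohom}, $H^2(H_n;\Z)$ has the basis $\eta=D_1=(1,1,0)$ and $\xi=D_2=(0,s,1)$, and
\[
\eta^3=0,\quad \xi\eta^2=1,\quad \xi^2\eta=s,\quad \xi^3=s^2-1,\qquad
[\om]=a\xi+b\eta,\quad c_1=2\xi+(3-s)\eta .
\]
In particular $\xi^2-s\xi\eta+\eta^2=0$. For $u=\alpha\xi+\beta\eta$, put $Q(u)=\alpha^2+s\alpha\beta+\beta^2$. The bilinear form $u\cdot u'\cdot u''$ in $u',u''$ has determinant $-Q(u)$, and
\begin{equation}\label{cube}
u^3=\alpha\bigl(3Q(u)+(s^2-4)\alpha^2\bigr).
\end{equation}

Let $X$ be $H_n$ with a compatible K\"ahler structure. Since $b_2=2$, we have $h^{2,0}=0$, so $X$ is projective. Let $\pi:X\to Z$ be as in Theorem \ref{mori}. Then $\Pic Z$ has an ample generator $h$, and $L=\pi^*h=\alpha\xi+\beta\eta$ is primitive and nef. The Hodge index theorem gives $Q(L)\ge0$. Since $s^2-4$ is not a square, $Q$ has no non-zero integral zero. So $Q(L)\ge1$, and multiplication by $L$ is injective on $H^2$. This excludes case (P), where $L\cdot E=0$. It also excludes $\dim Z=1$, where $L^2=0$.

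In case (C), $Z$ has $b_2=1$ and $b_3=0$. By Theorem \ref{mori}, $K_Z$ is not nef, so $Z$ is Fano. The Fano threefolds with these Betti numbers are $\PP^3$, the quadric, $V_5$ and the varieties $V_{22}$ \cite[\S12.2]{IP}. Hence $L^3\in\{1,2,5,22\}$. By (\ref{cube}), $\alpha\ge1$ and $L^3\ge8\alpha^3$. So $\alpha=1$ and $22=3Q(L)+s^2-4$. This gives $s^2\equiv2\pmod3$, which is impossible.

Therefore $\pi$ is a conic bundle over a smooth surface. Then $L^3=0$, so $\alpha=0$ by (\ref{cube}). Since $\eta\cdot\om^2=sa^2+2ab>0$, we get $L=\eta$. From $\xi\eta^2=1$ it follows that $h^2=1$ and that $\xi$ has degree one on each fibre. All components of fibres lie on one ray, so $\xi$ has positive degree on each of them. Hence every fibre is reduced and irreducible.

Thus $X=\PP(\cV)$ is the bundle of rank one quotients of $\cV=\pi_*\cO(\xi)$. The relation $\xi^2-s\xi\eta+\eta^2=0$ gives $c_1(\cV)=sh$ and $c_2(\cV)=h^2$. The formula $c_1(X)=2\xi+\pi^*(c_1(Z)-c_1(\cV))$ then gives $c_1(Z)=3h$. So $Z=\PP^2$.

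We finish with Schwarzenberger's classical argument for the instability of such a bundle. We have $\cV^*=\cV(-s)$. By Riemann--Roch and Serre duality,
\[
h^0(\cV(-s))+h^0(\cV(-3))\ \ge\ \chi(\cV^*)=1+\tfrac12s(s-3)>0 .
\]
So the largest $m$ for which $\cV(-m)$ has a non-zero section is at least $3$. By maximality this section has finitely many zeros. Hence $0\le c_2(\cV(-m))=1-m(s-m)$, which forces $m\ge s$. Therefore $\xi-s\eta$ is the class of a non-zero effective divisor on $X$, and
\[
0<(\xi-s\eta)\cdot\om^2=b^2-a^2 .\qedhere
\]
\end{proof}

Propositions \ref{exist} and \ref{nonexist} together give the answer to Woodward's question.

\begin{thm}\label{hirz}
For $n\ge2$ the following are equivalent:
\begin{enumerate}
\item $H_n(a,b)$ has a compatible K\"ahler structure.
\item $H_n(a,b)$ has an $SU(2)$-invariant compatible K\"ahler structure.
\item $b>a$.
\end{enumerate}
\end{thm}

In the notation of \cite{LP}, $H_2(a,b)$ is a Tolman manifold with $\lambda_1=a$ and $\lambda_2=a+b$. So for this model their necessary condition $\lambda_2>2\lambda_1$ is also sufficient. They expected that no circle in $T$ would preserve a compatible K\"ahler structure, and proved this for generic circles. Theorem \ref{hirz} shows that the circle $T\cap SU(2)$ is an exception.

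Three questions are not settled here. We have not determined which spaces $M_\Delta$, for a general corner polygon, have a compatible K\"ahler structure. We have not shown that the bound $r\ge5$ in Theorem \ref{main} is optimal. Finally, our obstruction uses the integral lattice, and we do not know whether the examples have the rational homotopy type of a K\"ahler manifold.

\end{document}
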